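\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\calclayout

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\bour}{Bour}
\DeclareMathOperator{\syz}{Syz}
\DeclareMathOperator{\der}{Der}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[The range of the Bourbaki degree]{The exact range of the Bourbaki degree of plane projective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a reduced complex plane curve of degree $d+1$, and let $e$ be the least degree of a syzygy of its gradient ideal. Jardim, Nasrollah Nejad and Simis proved that the Bourbaki degree of $X$ is at most $e^2$. We determine, for every pair $1\leq e\leq d$, the values that this invariant takes: they are all the integers from $\binom{2e-d+1}{2}$ to $e^2$, where the first number is read as zero if $2e\leq d$. Equivalently, the du Plessis--Wall inequalities are the only constraints relating $d$, $e$ and the total Tjurina number. In particular, maximal Tjurina curves of every type exist, as conjectured by Dimca and Sticlaru, and there are no integrable gaps in the sense of Jardim, Monteiro, Nasrollah Nejad and Ramos. We also show that line arrangements attain the least value whenever $e\leq 5d/6$.
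\end{abstract}

\maketitle

\section*{Introduction}

The gradient ideal $J_f\subset R=\CC[x,y,z]$ of a reduced plane curve $X=V(f)$ carries three basic integers: the degree $d$ of its generators, the initial degree $e$ of its syzygies, and its multiplicity, which is the total Tjurina number $\tau(X)$. Commutative algebra imposes inequalities on these integers, and it does so for any three forms of degree $d$ without a common factor. One would like to know whether there are further constraints, either for all such triples or for those that come from a curve.

A convenient way to pose the problem is through the Bourbaki degree
$$\bour(X)=d^2-de+e^2-\tau(X),$$
introduced by Jardim, Nasrollah Nejad and Simis \cite{JNS} as the multiplicity of a Bourbaki ideal of the syzygy module. Their main theorem is the bound $\bour(X)\leq e^2$, which recovers the lower bound for $\tau(X)$ of du Plessis and Wall \cite{dPW}. The upper bound for $\tau(X)$ in \cite{dPW} reads $\bour(X)\geq\binom{2e-d+1}{2}$. Here and throughout, $\binom n2=0$ for $n\leq 1$.

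Parts of the region between these bounds are known to be occupied. The value $e^2$ is attained for all $d$ and $e$ (see \cite{DS3}, \cite{JMNR}). Alvarenga, Lozano and Salehyan \cite{ALS} refined the upper bound under hypotheses on a minimal syzygy. They also showed that for $d\geq4$ every integer in $[0,d^2]$ is a Bourbaki degree, if $e$ is left free to vary. Jardim, Monteiro, Nasrollah Nejad and Ramos \cite{JMNR} raised the realization problem with $e$ prescribed. They call a pair $(e,\deg R/J)$ an \emph{integrable gap} if it is realized by an ideal $J$ generated by three forms of degree $d$ but by no gradient ideal, and they showed that there is none for $d=2,3$.

The lower end has been the hardest to reach. When $2e>d$, the curves attaining it are the \emph{maximal Tjurina curves} of Dimca and Sticlaru. These authors conjectured that such curves exist for all $d$ and $e$, and moreover that they can be taken to be line arrangements if $e<d$ (\cite{DSmax}, see also \cite[Conjecture 6.1]{Dsurvey}). The cases settled in \cite{DSmax} and by Abe, Dimca and Sticlaru \cite{ADS} include $d\leq10$, $e\geq d-3$, $e\leq 2d/3$, and $e\leq 3d/4$ with $d-e$ even.

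This paper solves the realization problem. Our main result (Theorem~\ref{main}) is that, \emph{given integers $1\leq e\leq d$ and $b$, there is a reduced curve of degree $d+1$ with initial syzygy degree $e$ and Bourbaki degree $b$ if and only if}
$$\binom{2e-d+1}{2}\leq b\leq e^2.$$

The paper is organized as follows.

The first section fixes notation, recalls the two bounds, and records the effect of adding a line to a curve.

The second section contains the constructions and the main theorem. Values near the top come from a linear system of curves with one large singular point. The main new ingredient, which gives the values near the bottom, is a free arrangement of parallel lines and parabolas. Infinitely many tangents of a further parabola can be added to it, one at a time, without the Bourbaki degree ever leaving its minimum. We then deduce the existence of maximal Tjurina curves of all types and the absence of integrable gaps.

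The last section concerns the supplementary part of the Dimca--Sticlaru conjecture, which asks for line arrangements. We prove it for $e\leq 5d/6$, but we do not settle it in general.

\section{Preliminaries}

\subsection{Derivations and the Bourbaki sequence}

Let $f\in R=\CC[x,y,z]$ be a reduced form of degree $d+1\geq2$ and let $X=V(f)\subset\PP^2$. Write $\der_f(R)$ for the module of derivations $\theta$ with $\theta(f)\in(f)$, graded by the degree of the coefficients, and $\delta_E$ for the Euler derivation. Identifying a syzygy of $f_x,f_y,f_z$ with a derivation that kills $f$, one has
$$\der_f(R)=\syz(J_f)\oplus R\delta_E.$$
Hence the initial degree $e=e(X)$ of $\syz(J_f)$ is the least degree of a homogeneous element of $\der_f(R)\setminus R\delta_E$. The Koszul relations give $e\leq d$. We allow $e=0$, which means that $X$ is a union of concurrent lines; such a curve is free.

By \cite[Theorem 2.1]{JNS}, a nonzero syzygy $\epsilon$ of degree $e$ gives an exact sequence
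\begin{equation}\label{sequence}
0\longrightarrow R(-e)\stackrel{\epsilon}{\longrightarrow}\syz(J_f)\longrightarrow I_\epsilon(e-d)\longrightarrow 0,
\end{equation}
where $I_\epsilon=R$ if $X$ is free and $I_\epsilon$ is a perfect ideal of codimension two otherwise. The Bourbaki degree $\bour(X)$ is $0$ in the first case and $\deg(R/I_\epsilon)$ in the second. In both cases
\begin{equation}\label{formula}
\bour(X)=d^2-de+e^2-\tau(X).
\end{equation}

We use Saito's criterion \cite{Saito} in the following form. Suppose that $\theta_1,\theta_2\in\der_f(R)$ are homogeneous, with $\deg\theta_1\leq\deg\theta_2$, and that the determinant of the coefficients of $\delta_E,\theta_1,\theta_2$ is $\pm f$. Then $X$ is free and $e(X)=\deg\theta_1$.

\begin{Proposition}[{\cite[Theorem 3.2]{dPW}, \cite[Theorem 2.10]{JNS}}]\label{bounds}
With the above notation,
$$\binom{2e-d+1}{2}\leq\bour(X)\leq e^2.$$
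\end{Proposition}

\begin{proof}
The upper bound is the cited theorem of \cite{JNS}; it is clear if $X$ is smooth or $e=0$. We recall the argument for the lower bound, in which we may assume that $2e>d$. In degree $e-1$, the sequence \eqref{sequence} gives $(I_\epsilon)_{2e-d-1}=0$. Thus $I_\epsilon\neq R$, and $R/I_\epsilon$ is Cohen--Macaulay of dimension one. Its Hilbert function is then bounded by its multiplicity, so $\bour(X)\geq\dim R_{2e-d-1}=\binom{2e-d+1}{2}$.
\end{proof}

\subsection{Adding a line}

Our constructions keep the difference $d-e$ fixed, which suggests the following bookkeeping.

\begin{Definition}
A reduced curve $X$ has \emph{type} $(j;e,b)$ if
$$\deg X=e+j+2,\qquad e(X)=e,\qquad \bour(X)=b.$$
\end{Definition}

Thus $j=d-e-1\geq-1$, and Proposition~\ref{bounds} says that $\binom{e-j}{2}\leq b\leq e^2$.

Call a line $L\not\subset X$ \emph{admissible} for $X$ if, at each point of $X\cap L$, the branches of $X\cup L$ are smooth and pairwise transversal, and either they are all lines or there are at most four of them. For such a line set
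$$c(X,L):=\deg X-|X\cap L|=\sum_{p\in X\cap L}(m_p-1),$$
where $m_p$ is the multiplicity of $X$ at $p$. A general line is admissible, with $c(X,L)=0$.

For line arrangements, the next lemma is \cite[Theorem 3.3]{ADS} combined with the computation in \cite[Proposition 4.3]{ADS}. Addition results for general curves are in \cite{DIS}. We prove the version that we need.

\begin{Lemma}\label{addition}
Let $X$ have type $(j;e,b)$ and let $L$ be an admissible line with $c:=c(X,L)\leq j$. Then $X\cup L$ has type $(j;\,e+1,\,b+e-c)$.
\end{Lemma}

\begin{proof}
Choose coordinates with $L=V(z)$. If $\epsilon$ is a nonzero syzygy of $J_f$ of degree $e$, then $z\epsilon\in\der_{zf}(R)\setminus R\delta_E$. Hence $e(X\cup L)\leq e+1$.

Let $\theta\in\der_{zf}(R)$ be homogeneous of degree at most $e$. We show that $\theta\in R\delta_E$. After subtracting a multiple of $\delta_E$, we may assume that $\theta=P\partial_x+Q\partial_y$. The twisted vector field that $\theta$ induces on $\PP^2$ is tangent to every branch of $X\cup L$, so it vanishes on $X\cap L$. In other words, the form $yP-xQ$, of degree at most $e+1$, vanishes at $e+j+2-c\geq e+2$ points of $L$. It is therefore divisible by $z$. This gives $\theta=h\delta_E+z\theta'$ for some form $h$ and some derivation $\theta'$. Since $z$ does not divide $f$, one has $\theta'\in\der_f(R)$. As $\deg\theta'<e$, it follows that $\theta'\in R\delta_E$. Thus $e(X\cup L)=e+1$.

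An ordinary $m$-fold point has Milnor number $(m-1)^2$. This is also its Tjurina number if the branches are lines or if $m\leq4$, since the singularity is then quasi-homogeneous. Therefore
$$\tau(X\cup L)-\tau(X)=\sum_{p\in X\cap L}(2m_p-1)=d+1+c.$$
Replacing $(d,e)$ by $(d+1,e+1)$ increases $d^2-de+e^2$ by $d+e+1$. By \eqref{formula}, the Bourbaki degree increases by $e-c$.
\end{proof}

\section{Curves with prescribed Bourbaki degree}

Adding a general line changes $(e,b)$ into $(e+1,b+e)$. By induction, this leaves only two short intervals of values to be realized, one at each end of the range.

\subsection{Values near the upper bound}

The curves below are a variation on the Thom--Sebastiani curves of minimal Tjurina number considered in \cite{DS3}.

\begin{Proposition}\label{top}
Let $j\geq0$ and $0\leq t<e$. There is a curve of type $(j;e,e^2-t)$.
\end{Proposition}

\begin{proof}
Set $m=j+2$ and $d=e+j+1$. If $e=1$, let $G=y$. If $e\geq2$, let
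$$G=mx-(m+1)+\alpha x^{e-2}(x-1)^2+\beta y^{t+1}+\gamma y^e,$$
with general $\alpha,\beta,\gamma\in\CC$. Let $g$ be the homogenization of $G$, a form of degree $e$, and set
$$f=z^{d+1}+x^mg,\qquad X=V(f).$$

\smallskip
{\bf Claim:} $X$ is reduced and $\tau(X)=d(d-e)+t$.
\smallskip

The affine part of $X$ has equation $1+x^mG=0$. It is smooth if $e=1$. If $e\geq2$, it is a general member of the linear system spanned by
$$mx^{m+1}-(m+1)x^m+1,\qquad x^{m+e-2}(x-1)^2,\qquad x^my^{t+1},\qquad x^my^e.$$
The only affine base point is $(1,0)$, so by Bertini's theorem there is no affine singularity elsewhere. The first of the four polynomials is divisible by $(x-1)^2$. Hence the local equation at $(1,0)$ is $u_1(x-1)^2+u_2y^{t+1}$, with units $u_1,u_2$, and the Tjurina number there is $t$.

The form $g(x,y,0)$ has $e$ distinct linear factors and is not divisible by $x$. Thus the line $z=0$ meets $X$ transversally at $e$ smooth points, and otherwise only at $(0:1:0)$. At that point $g$ is a unit, so the germ of $X$ is analytically equivalent to $z^{d+1}+x^m=0$. Its Tjurina number is $d(m-1)=d(d-e)$. This proves the claim.

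\smallskip
The relation $xg_y\,f_x-(mg+xg_x)\,f_y=0$ shows that $e(X)\leq e$. On the other hand, \eqref{formula} and Proposition~\ref{bounds} give $\tau(X)\geq d(d-e(X))$. Since $t<d$, the claim forces $e(X)\geq e$. Hence $e(X)=e$, and $\bour(X)=e^2-t$ by \eqref{formula}.
\end{proof}

\subsection{Values near the lower bound}

When $e$ is small compared with $j$, a grid and one diagonal suffice, as in \cite[proof of Theorem 4.4]{ADS}.

\begin{Example}\label{grid}
Let $0\leq e\leq j+1$. Let $h\in\CC[x,z]$ and $g\in\CC[y,z]$ be reduced forms of degrees $j+1$ and $e$, neither divisible by $z$. Saito's criterion, applied to $g\partial_y$ and $h\partial_x$, shows that $V(zgh)$ has type $(j;e,0)$.

Now let $0\leq b<e\leq j$, and take the affine lines of the grid to be $x=1,\ldots,j+1$ and $y=1,\ldots,e$. The line $y=x+b$ passes through $e-b$ nodes and through no other singular point. By Lemma~\ref{addition}, adding it gives a curve of type $(j;e+1,b)$.
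\end{Example}

For larger $e$, staying on the lower bound requires an unlimited supply of lines with $c$ exactly equal to $j$. We obtain them by folding a grid. Under the map $(x,v)\mapsto(x,x^2-v^2)$, horizontal lines become parabolas, and the two families of diagonals merge into the single family of tangents to $y=x^2$.

\begin{Theorem}\label{bottom}
Let $0\leq\delta<j$ and $e\geq j+2$. There is a union of lines and smooth conics, all defined over $\QQ$, of type
$$\left(j;\ e,\ \binom{e-j}{2}+\delta\right).$$
\end{Theorem}

\begin{proof}
For integers $a\leq a'$, write
$$\langle a,a'\rangle:=[a,a']\cap(\ZZ+\tfrac12),$$
a set with $a'-a$ elements. Put $k=\lfloor j/2\rfloor$ and $l=\lceil j/2\rceil$, and write $\delta=2s+\eta$ with $\eta\in\{0,1\}$. Since $2s<j$, one has $s\leq k$ and $s<l$.

Define a set $U$ as follows. Start with $\langle-l,l\rangle$. If $\eta=1$, replace the element $l-\frac12$ by $l+\frac12$. If $j$ is even, adjoin the element $\frac13$. In all cases $|U|=j+1$. Set
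$$h=\prod_{u\in U}(x-uz),\qquad g=\prod_{v\in\langle0,k\rangle}(x^2-yz-v^2z^2),\qquad B=V(zgh).$$

\smallskip
{\bf Claim 1:} $B$ has type $(j;2k,0)$.
\smallskip

The degree of $B$ is $2k+j+2$. The derivation $z\partial_x+2x\partial_y$ kills $z$ and $g$. Hence $\theta_1=g\partial_y$ and $\theta=h(z\partial_x+2x\partial_y)$ both kill $z$ and belong to $\der_{gh}(R)$. Modulo $z$ one has $h\equiv x^{j+1}$ and $g\equiv x^{2k}$, so
$$\theta_2:=\frac{\theta-2x^{j+2-2k}\theta_1}{z}=h\,\partial_x+2\,\frac{xh-x^{j+2-2k}g}{z}\,\partial_y$$
has polynomial coefficients, of degree $j+1$. It kills $z$, and it lies in $\der_{gh}(R)$ because $z$ is prime to $gh$. The determinant of $\delta_E,\theta_1,\theta_2$ is $\pm zgh$. Since $2k<j+1$, Saito's criterion gives the claim.

\smallskip
For $t\in\ZZ$, let $L_t$ be the line with affine equation $y=2tx-t^2$. On $L_t$ one has $x^2-y=(x-t)^2$. Using $x$ as a coordinate on $L_t$, we see that $L_t$ meets
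\begin{itemize}
\item the vertical line $x=u$ at $u$;
\item the parabola $x^2-y=v^2$ at $t-v$ and $t+v$;
\item the line $L_{t'}$, for $t'\neq t$, at $(t+t')/2$.
\end{itemize}
An affine point lies on at most one vertical line, at most one of the parabolas, and at most two of the lines $L_t$. These curves meet transversally in the affine plane, because $v\neq0$. The point at infinity of $L_t$ lies on no parabola, no vertical line and no other $L_{t'}$. Thus $L_t$ is admissible for the union of $B$ with any finite set of other lines $L_{t'}$.

Moreover, a point of $L_t$ can lie on two other components only if its abscissa is in $\ZZ+\frac12$. Therefore the value of $c$ for $L_t$ is
\begin{equation}\label{count}
c=|U'|+|V|+|W|-|U'\cup V\cup W|,
\end{equation}
where $U'=U\setminus\{\frac13\}$, $V=\langle t-k,t+k\rangle$, and $W$ is the set of numbers $(t+t')/2$ such that $L_{t'}$ is already present and $t'\not\equiv t\pmod2$.

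Set $N=e-2k-1$. Then $N\geq1$, and $N\geq2$ if $j$ is odd. Put $s_i=0$ for $i<N$ and $s_N=s$. We add to $B$ the lines $L_{t_0},\ldots,L_{t_N}$, in this order, where
$$t_i=(-1)^{i+1}\big(\lceil i/2\rceil+2s_i\big).$$
So the parameters are $0,1,-1,2,-2,\ldots$, except that the last one is moved $2s$ steps away from the origin. Let $c_i$ be the number \eqref{count} at the moment when $L_{t_i}$ is added.

\smallskip
{\bf Claim 2:} If $\eta=0$, then $c_0=2k$ and $c_i=j-2s_i$ for $1\leq i\leq N$. If $\eta=1$, exactly one of these values drops by one and the others are unchanged.
\smallskip

Suppose first that $\eta=0$, so that $U'=\langle-l,l\rangle$. For $i=0$ one has $W=\emptyset$ and $V=\langle-k,k\rangle\subset U'$, whence $c_0=2k$.

Let $i\geq1$, put $r=\lceil i/2\rceil$, and let $\pm$ denote the sign of $t_i$. The earlier parameters of parity opposite to that of $t_i$ are $-r+1,-r+3,\ldots,r-1$. Hence
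$$W=\pm\langle s_i,\ r+s_i\rangle,\qquad V=\pm\langle r+2s_i-k,\ r+2s_i+k\rangle.$$
Since $s_i\leq k$, there is no gap between these two sets, and
$$V\cup W=\pm\langle\lambda,\rho\rangle,\qquad \lambda=\min\{s_i,\ r+2s_i-k\},\qquad\rho=r+2s_i+k.$$
From $r\geq1$, $0\leq s_i<l$ and $k\leq l\leq k+1$ we get
\begin{equation}\label{ends}
-l<\lambda<l\leq\rho.
\end{equation}
Thus $U'\cup V\cup W=\pm\langle-l,\rho\rangle$, and \eqref{count} gives
$$c_i=2l+2k+r-(l+\rho)=l+k-2s_i=j-2s_i.$$

Now replace $l-\frac12$ by $l+\frac12$ in $U'$. This does not affect $c_i$ if $V\cup W$ contains both numbers or neither. It lowers $c_i$ by one if $V\cup W$ contains only $l-\frac12$. There are three cases.
\begin{itemize}
\item If $i=0$, then $V\cup W=\langle-k,k\rangle$. It contains only $l-\frac12$ if $j$ is even, and neither number if $j$ is odd.
\item If $t_i<0$, then $V\cup W$ contains neither number, by \eqref{ends}.
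\item If $t_i>0$, then $V\cup W$ contains $l-\frac12$ by \eqref{ends}, and it contains $l+\frac12$ unless $\rho=l$. The latter happens exactly when $j$ is odd and $i=1$; note that $s_1=0$ for odd $j$, since $N\geq2$.
\end{itemize}
So the value that drops is $c_0$ for even $j$ and $c_1$ for odd $j$. This proves Claim 2.

\smallskip
In particular $c_i\leq j$ for all $i$, and Lemma~\ref{addition} applies at every step. The final curve has type $(j;2k+N+1,b)=(j;e,b)$, where
$$b=\sum_{i=0}^N(2k+i-c_i)=\sum_{i=1}^N(2k+i-j)+2s+\eta.$$
The terms of the last sum are the consecutive integers from $2k+1-j\in\{0,1\}$ to $e-j-1$. Hence $b=\binom{e-j}{2}+\delta$.
\end{proof}

\begin{Example}
Take $j=2$, $e=6$ and $\delta=0$. The curve $B$ is the free sextic
$$z(3x-z)(4x^2-z^2)(4x^2-4yz-z^2)=0,$$
with $\tau(B)=19$. Each of the lines $L_0,L_1,L_{-1},L_2$ has $c=2$, and they raise the Tjurina number by $8,9,10,11$ in turn. The resulting curve has $d=9$, $e=6$ and $\tau=57$. Its Bourbaki degree is $63-57=\binom42$.
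\end{Example}

\subsection{The main theorem}

\begin{Theorem}\label{main}
Let $d,e,b$ be integers with $1\leq e\leq d$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] There is a reduced curve $X\subset\PP^2$ of degree $d+1$ with $e(X)=e$ and $\bour(X)=b$.
\item[\rm(b)] $\binom{2e-d+1}{2}\leq b\leq e^2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Proposition~\ref{bounds} gives (a) $\Rightarrow$ (b). We prove the converse.

Suppose first that $e=d$. Then (b) says that $0\leq d^2-b\leq\binom d2$. By a theorem of Severi \cite[Anhang F]{Severi}, for every integer $n$ with $0\leq n\leq\binom d2$ there is an irreducible curve of degree $d+1$ whose singularities are exactly $n$ nodes. Let $X$ be such a curve with $n=d^2-b$.

It is known that $e(X)=d$ (see \cite[Example 2.2 (i)]{DSer}), and we recall why. Otherwise there is a nonzero syzygy $\theta$ of degree $d-1$. Contracting $dx\wedge dy\wedge dz/f$ with $\delta_E$ and $\theta$ gives a nonzero $1$-form on $\PP^2$ with logarithmic poles along the normal crossing curve $X$. Its residue is a regular function on the normalization of $X$, hence a constant. The residue theorem on a general line shows that this constant is zero. The form is then regular on $\PP^2$, which is impossible. So $e(X)=d$, and \eqref{formula} gives $\bour(X)=b$.

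For the cases $e<d$, fix $j\geq0$. We show by induction on $e\geq0$ that there is a curve of type $(j;e,b)$ whenever $\binom{e-j}{2}\leq b\leq e^2$. For $e=0$, take $j+2$ concurrent lines. Assume the assertion for $e$, and let
$$\binom{e+1-j}{2}\leq b\leq(e+1)^2.$$
We produce a curve of type $(j;e+1,b)$ in each of four cases.
\begin{enumerate}
\item[(i)] $b>e^2+e$. Then $b=(e+1)^2-t$ with $0\leq t\leq e$, and Proposition~\ref{top} applies.
\item[(ii)] $\binom{e-j}{2}+e\leq b\leq e^2+e$. By induction there is a curve of type $(j;e,b-e)$. Add a general line and use Lemma~\ref{addition}.
\item[(iii)] $b<\binom{e-j}{2}+e$ and $e\leq j$. Then $0\leq b<e$, and Example~\ref{grid} applies.
\item[(iv)] $b<\binom{e-j}{2}+e$ and $e\geq j+1$. Here $\binom{e-j}{2}+e=\binom{e+1-j}{2}+j$, so $b=\binom{e+1-j}{2}+\delta$ with $0\leq\delta<j$. Since $e+1\geq j+2$, Theorem~\ref{bottom} applies.\qedhere
\end{enumerate}
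\end{proof}

\subsection{Consequences}

By \eqref{formula}, the theorem can be restated in terms of Tjurina numbers.

\begin{Corollary}
Let $1\leq e\leq d$. The total Tjurina numbers of the reduced curves of degree $d+1$ with $e(X)=e$ are exactly the integers $\tau$ with
$$d(d-e)\leq\tau\leq d(d-e)+e^2-\binom{2e-d+1}{2}.$$
In particular, maximal Tjurina curves exist for all $d/2<e\leq d$.
\end{Corollary}

The last assertion is the existence conjecture of Dimca and Sticlaru \cite{DSmax}. The union of the above intervals, together with the value $d^2$ given by concurrent lines, is the complete list of total Tjurina numbers in degree $d+1$.

Next we compare gradient ideals with arbitrary triples of forms. As in \cite{JMNR}, we set $\deg(R/J)=0$ if $J$ has codimension three.

\begin{Corollary}
Let $J\subset R$ be generated by three linearly independent forms of degree $d$ without a common factor, and let $e$ be the least degree of the coefficients of a nonzero syzygy of these forms. Then there is a reduced curve $X$ of degree $d+1$ with $e(X)=e$ and $\tau(X)=\deg(R/J)$. Thus there are no integrable gaps, in any degree.
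\end{Corollary}

\begin{proof}
One has $1\leq e\leq d$. Set $b=d^2-de+e^2-\deg(R/J)$. It is proved in \cite{JMNR} that $b\leq e^2$, and that $\syz(J)$ fits into a sequence \eqref{sequence} in which either $I_\epsilon=R$ and $b=0$, or $I_\epsilon$ is unmixed of codimension two and degree $b$ (compare \cite{Ellia}). The proof of Proposition~\ref{bounds} then gives $b\geq\binom{2e-d+1}{2}$. Now apply Theorem~\ref{main} and \eqref{formula}.
\end{proof}

\begin{Remark}
For fixed $d$, the intervals attached to $e-1$ and $e$ leave an integer between them only if $\binom{2e-d+1}{2}>(e-1)^2+1$. This happens only for $e=d\in\{2,3\}$. We thus recover the realization theorem of \cite{ALS}: every $b\in[0,d^2]$ is the Bourbaki degree of a curve of degree $d+1$, except when $(d,b)$ is $(2,2)$ or $(3,5)$.
\end{Remark}

\section{Line arrangements of least Bourbaki degree}

The curves of Theorem~\ref{bottom} contain conics when $j\geq2$. In this section we use lines only. We follow the method of \cite[Section 4]{ADS}, where one or two families of parallel lines are added to a grid. A parity argument allows us to add four.

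\begin{Theorem}
If $1\leq e\leq5d/6$, there is an arrangement $X$ of $d+1$ real lines with $e(X)=e$ and $\bour(X)=\binom{2e-d+1}{2}$.
\end{Theorem}

\begin{proof}
With $j=d-e-1\geq0$, the hypothesis reads $e\leq5(j+1)$. If $e\leq j+1$, use the free grid of Example~\ref{grid}. Otherwise, start with a grid of type $(j;j+1,0)$. By Lemma~\ref{addition}, it suffices to add $4(j+1)$ lines to it, one at a time, each with $c=j$. For $j=0$ general lines will do, so assume that $j\geq1$.

For a line $L$ not in the current arrangement, let $a(L)$ be the sum of $m_p-1$ over the affine points $p$ where $L$ meets the arrangement. Since the line at infinity is present, $c$ equals $a(L)$ plus the number of affine lines of the arrangement parallel to $L$. Adding a line parallel to $L$ does not change $a(L)$. So it suffices to find, in each of four successive new directions, lines with $a=j,j-1,\ldots,0$, and to add them in that order.

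Take the grid lines to be $y=0,\ldots,j$, $x=1,\ldots,j$, and one auxiliary vertical line. In each new direction, the line with $a=0$ will also be called auxiliary. All directions and all other lines will be rational. We choose the constant terms of the auxiliary lines to be real numbers that, together with $1$, are linearly independent over $\QQ$. Then no auxiliary line passes through an affine point of multiplicity at least three, and these lines can be ignored in computing $a$. Let $\Gamma=\{1,\ldots,j\}\times\{0,\ldots,j\}$.

\smallskip
\emph{First direction.} For $1\leq n\leq 2j$, the line $x+y=n$ contains $\min\{n,2j+1-n\}$ points of $\Gamma$. Exactly one of $n$ and $2j+1-n$ is even. Hence the lines $x+y=2,4,\ldots,2j$ have $a=1,\ldots,j$ in some order. We use these lines.

\smallskip
\emph{Second direction.} For $t\in\ZZ$, let $a(t)$ be the value of $a$ on the line $3x+y=2t$. Its points of integer abscissa on the vertical lines, on the lines just added, and on the horizontal lines correspond to the integers in
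$$[1,j],\qquad[t-j,\ t-1],\qquad[(2t-j)/3,\ 2t/3],$$
respectively. Its other affine intersection points are simple points of the arrangement. The number of integers in the third interval is
$$\nu(t)=\big|\{\,0\leq i\leq j : i\equiv2t \ (\mathrm{mod}\ 3)\,\}\big|.$$
If $1\leq t\leq2j+1$, each of them lies in one of the first two intervals. If $t\geq2j+1$, the first interval is disjoint from the other two. It follows that
$$a(t)=\begin{cases}
t-1+\nu(t)&\text{if }1\leq t\leq j+1,\\
2j+1-t+\nu(t)&\text{if }j+1\leq t\leq2j+1,\\
\max\{0,\ j+1-\lceil t/3\rceil\}&\text{if }t\geq2j+1.
\end{cases}$$
The last range provides every value from $0$ to $a(2j+1)=\nu(2j+1)$.

Now let $\nu(2j+1)<v\leq j$. The function $\nu$ has period three, and the symmetry $i\mapsto j-i$ gives $\nu(j-1)=\nu(j+1)$. So $\nu$ takes a single value $\nu^*$ on all $t\not\equiv j\pmod3$. Any two values of $\nu$ differ by at most one, hence $0\leq v-\nu^*\leq j$. The integers
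$$t=v-\nu^*+1,\qquad t'=2j+1-(v-\nu^*)$$
lie in the first and second ranges, respectively. Their sum is $2j+2$, so they are not both congruent to $j$ modulo $3$. Therefore $a(t)=v$ or $a(t')=v$. This gives the lines needed in the second direction.

\smallskip
\emph{Third and fourth directions.} Let $\sigma$ be the reflection $(x,y)\mapsto(x,j-y)$ if $j$ is odd, and $(x,y)\mapsto(j+1-x,y)$ if $j$ is even. It preserves the set of rational grid lines. The rational lines added so far have the form
$$\alpha x+y=\text{an even integer},\qquad\alpha\in\{1,3\};$$
call them even. Their images under $\sigma$ have the form
$$\beta x-y=\text{an odd integer},\qquad\beta\in\{1,3\};$$
call them odd. At a point where an even line meets an odd line, $(\alpha+\beta)x$ is an odd integer. So $x$ has even denominator, and then so does $y$. Such a point lies on no grid line. Nor does it lie on a second even line or a second odd line, since that would force $x\in\ZZ$.

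Thus the even lines do not affect the value of $a$ on the odd ones. Adding the images under $\sigma$ of the first two families, in the same order, reproduces the same values of $a$. This completes the proof.
\end{proof}

\begin{Question}
\begin{enumerate}
\item Is the least Bourbaki degree attained by a line arrangement whenever $5d/6<e<d-3$? An affirmative answer would complete the supplementary part of the Dimca--Sticlaru conjecture.
\item Which triples $(d,e,b)$ of Theorem~\ref{main} are realized by irreducible curves?
\end{enumerate}
\end{Question}

\end{document}
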